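\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bm}{\mathbf{m}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Grid scans of Bhabha scattering through an order-optimal master-worker scheme without feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The energy scan of a cross section is considered on a Grid whose delays, speeds and failures are unknown. Each of $N$ jobs receives its list of energies at submission and returns an arbitrary initial part of it. For functions bounded and analytic in a Bernstein ellipse of parameter $\rho$, the best error obtainable from $M$ values is of order $\rho^{-M}$. We prove that a scheme which passes one random number to each job attains this error at the cost of $O(\sqrt N\log(2+M/N))$ additional values, with high probability, for any given pattern of delays and failures. For all $M\ge N$, no randomized assignment of lists has a smaller order of expected cost, and the optimal cost of deterministic lists is $\Theta(N\log(2+M/N))$. If jobs return everything or nothing, the two orders become $\sqrt N$ and $N$. The master never has to wait for a particular job. The results are theoretical, and their hypothesis is verified for tree-level Bhabha scattering.
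\end{abstract}

\section{Introduction}
\label{introduction}
Precision physics at an electron-positron collider depends on knowing the luminosity, which is inferred from a reaction whose rate can be predicted. The prediction is needed over a whole range of energies, and each energy is expensive once loop corrections are included. Different energies can be computed independently, so such scans are natural candidates for distributed computing.

Lorca, V\'azquez-Poletti, Huedo and Llorente \cite{LVHL} ported a Bhabha scattering code to the EGEE Grid with a master-worker scheme. They observed that the scan ran to completion unattended, with no previous knowledge of the resources, and that queueing limited the gain from using more jobs. They also interleaved the energies of different jobs, so that a missing job could be replaced by interpolation. No error bound was given for this replacement.

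Here the interpolation becomes the basis of the scheme, and we determine what ignorance of the Grid costs. When $N$ jobs deliver $M\ge N$ values of an analytic function, the number of values that must be written off is of order $\sqrt N\log(2+M/N)$. A simple scheme attains this order, and no choice of lists improves it.

We first fix the problem and review what is known (Sec.~\ref{scientific}), and then give the scheme and the main theorem (Sec.~\ref{porting}). The analysis of its execution contains the upper and lower bounds (Sec.~\ref{execution}). The consequences for the waiting time and for the Bhabha scan come next (Sec.~\ref{results}), followed by the limitations and open questions (Sec.~\ref{conclusions}).

\section{Scientific scope}
\label{scientific}
The motivating quantity is the integrated cross section of
\begin{equation}
e^-e^+\to e^-e^+
\end{equation}
as a function of the centre-of-mass energy $\sqrt s$. In \cite{LVHL} it was computed with code generated by {\sc aitalc} \cite{LR} at 2048 energies between 10 and 1000 GeV. The best batch had 32 jobs and kept the user waiting for 1328 s, although the average job spent only 361 s pending and 273 s executing. A batch of this kind lasts as long as its slowest job.

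We rescale the scanned variable to $x\in[-1,1]$ and use the following model.
\begin{itemize}
\item {\bf Functions}. Fix $\rho>1$. Let $D_\rho$ be the open ellipse with foci $\pm1$ and semi-axes $(\rho\pm\rho^{-1})/2$. The class $\mathcal A_\rho$ consists of the functions analytic in $D_\rho$ with $|f|\le1$.
\item {\bf Jobs}. A \emph{design} gives each of $N$ jobs a list of nodes in $[-1,1]$. The lists may be random and dependent on one another. Jobs receive no information after submission.
\item {\bf Grid}. A \emph{pattern} is a vector $\bm=(m_1,\dots,m_N)$ of nonnegative integers, with total $|\bm|=\sum_jm_j$. It means that job $j$ has returned the values at its first $m_j$ nodes. Pending, slow and interrupted jobs are all covered. The pattern is unknown to the designer and does not depend on the random choices in the design.
\item {\bf Waste}. For a multiset $X$ of nodes, let $e(X)$ be the smallest uniform error on $[-1,1]$ that a reconstruction from the values on $X$ can guarantee for all $f\in\mathcal A_\rho$ at once. The \emph{waste} $R(X)$ is defined by
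\begin{equation}
\label{waste}
e(X)=\rho^{-(|X|-R(X))}.
\end{equation}
\end{itemize}
We shall see that $R(X)\ge0$ always, and that Chebyshev nodes have bounded waste. Thus $R$ counts, up to an additive constant, the evaluations lost against a designer who knows the pattern in advance. We write $R(\bm)$ for the waste of the nodes returned under $\bm$.

Several lines of work address unreliable workers. Pilot systems such as GWpilot \cite{GWpilot} balance the load through continued communication with the workers. For integration, the idea of giving each processor its own low-discrepancy sequence, possibly randomized, is due to work on parallel quasi-Monte Carlo methods \cite{OS,LM}. Unions of independently shifted lattices are analysed in \cite{DD}. Coded computing recovers polynomial or linear computations from any sufficiently large set of results \cite{FC}, including arbitrary prefixes of the workers' lists \cite{RTV}. Its extensions to general functions \cite{BACC,GCC} use one evaluation per worker and assume only finite smoothness. Their rates are polynomial: the recent bound of \cite{GCC} on the mean squared error is $O(S^3/N^3)$ with $S$ stragglers.

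For a single job, the van der Corput sequence on the circle is a Leja sequence, and its interpolation properties are well understood \cite{CP,Chkifa}. Adding the single-job estimates gives waste $O(N\log(2+M/N))$ for $|\bm|\le M$. We know of no better earlier bound in this generality. The lower bound for one job is a form of Erd\H os's problem on polynomials with zeros on the unit circle, treated by Wagner \cite{Wagner} and Beck \cite{Beck}; see also \cite{Bloom} for its averaged form. We claim no novelty for $N=1$. The new results are the bound of order $\sqrt N\log(2+M/N)$ and the matching lower bounds for all $N$ and $M$. The latter build on the Haar functions of Roth \cite{Roth} and the Riesz products of Hal\'asz \cite{Halasz}, which we adapt to the logarithmic kernel and combine with a majority vote among the jobs.

\section{Porting the application}
\label{porting}
\subsection{Preliminaries}
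Throughout, $c$ and $C$ are positive constants that depend at most on $\rho$ and may change between occurrences. Unspecified integrals and norms refer to Lebesgue measure on $\T=\mathbb R/\Z$, and $|\theta|$ is the distance from $\theta\in\T$ to $0$.

Let $\omega$ map $D_\rho$ conformally onto the unit disc, with real points going to real points. For $X=\{x_1,\dots,x_M\}$ put
\[
b_y(x)=\frac{\omega(x)-\omega(y)}{1-\omega(x)\omega(y)},\qquad
B_X=\prod_i b_{x_i},\qquad B_i=\prod_{l\ne i}b_{x_l}.
\]
The first lemma is classical in optimal recovery \cite{Osipenko}. We include its short proof.

\begin{lemma}
\label{recovery}
For every $X$ we have $e(X)\ge\max_{[-1,1]}|B_X|$. For distinct nodes equality holds, and it is attained by
\begin{equation}
\label{decoder}
\widehat f(x)=\sum_i f(x_i)L_i(x),\qquad
L_i(x)=\frac{B_i(x)}{B_i(x_i)}\bigl(1-b_{x_i}(x)^2\bigr).
\end{equation}
\end{lemma}
\begin{proof}
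The functions $\pm B_X$ belong to $\mathcal A_\rho$ and produce the same data, which gives the inequality. For distinct nodes, regard $f$ and $B_X$ as functions on the disc and put $\zeta_0=\omega(x)$. The residue theorem gives
\[
f(x)-\widehat f(x)=\frac1{2\pi i}\oint_{|\zeta|=1}
\frac{B_X(\zeta_0)}{B_X(\zeta)}\,
\frac{1-\zeta_0^2}{(\zeta-\zeta_0)(1-\zeta_0\zeta)}\,f(\zeta)\,d\zeta .
\]
This is the Poisson integral of a function bounded by $|B_X(\zeta_0)|$. \qed
\end{proof}
The inequality also holds when nodes are chosen adaptively from earlier values. In that case $X$ is the set chosen when all values are zero.

Write $x_i=\cos2\pi\varphi_i$, and let $\ell(\theta)=\log|2\sin\pi\theta|=-\sum_{k\ge1}k^{-1}\cos2\pi k\theta$. The \emph{potential} of $X$ is
\begin{equation}
\label{potential}
V(\theta)=\sum_i\log|2(\cos2\pi\theta-x_i)|
=\sum_i\bigl[\ell(\theta-\varphi_i)+\ell(\theta+\varphi_i)\bigr].
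\end{equation}
It has mean zero, so $\|V\|_1\le2\max V$.

\begin{lemma}
\label{reduction}
For every $X$ we have $R(X)\ge c\max V\ge0$. For distinct nodes, $R(X)\le C\max V$.
\end{lemma}
\begin{proof}
Put $a=\log\rho$, $y=\cos2\pi\varphi$ and $x=\cos(2\pi\theta+i\eta)$ with $0\le\eta\le a$. Then
\[
\log|2(x-y)|=\eta-\sum_{k\ge1}\frac2k\,e^{-k\eta}\cos2\pi k\theta\,\cos2\pi k\varphi .
\]
We obtain $\log|b_y|$ by subtracting the harmonic function in $D_\rho$ that has the same values on the boundary $\eta=a$. Since $\cosh k\eta\,\cos2\pi k\theta$ is the real part of the Chebyshev polynomial $T_k(x)$, that function is
\[
a-\sum_{k\ge1}\frac2k\,e^{-ka}\,\frac{\cosh k\eta}{\cosh ka}\cos2\pi k\theta\,\cos2\pi k\varphi .
\]
Setting $\eta=0$ and summing over the nodes gives
\begin{equation}
\label{green}
\log|B_X(\cos2\pi\theta)|=-a|X|+U(\theta),
\end{equation}
where $U$ arises from $V$ by multiplying the $k$th Fourier coefficient by $\tanh(|k|a)$. Both $1-\tanh ka$ and $\coth ka-1$ are summable over $k\ge1$. Hence $U-V$ is the convolution of $V$ with a bounded function, and also the convolution of $U$ with a bounded function. As $U$ and $V$ have mean zero,
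\begin{equation}
\label{UV}
\|U-V\|_\infty\le C\max V,\qquad \|U-V\|_\infty\le C\max U.
\end{equation}
So $\max U$ and $\max V$ are comparable. By Lemma~\ref{recovery}, $aR(X)\ge\max U$, with equality for distinct nodes. \qed
\end{proof}
For the zeros of $T_M$ we have $V\le\log2$, so their waste is bounded, as announced.

\subsection{Master-worker scheme}
Let $c_0,c_1,c_2,\ldots=0,\frac12,\frac14,\frac34,\frac18,\dots$ be the van der Corput sequence, in which $c_i$ is obtained by reflecting the binary digits of $i$ about the binary point. The scheme has three parts.
\begin{itemize}
\item {\bf Submission}. The master draws $\xi_1,\dots,\xi_N$ independently and uniformly from $\T$, and passes $\xi_j$ to job $j$.
\item {\bf Execution}. Job $j$ evaluates $f$ at
\begin{equation}
\label{nodes}
x_{j,i}=\cos2\pi(\xi_j+c_i),\qquad i=0,1,2,\dots,
\end{equation}
and writes out each value as soon as it is ready.
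\item {\bf Collection}. The master applies (\ref{decoder}) to the values received. It cancels all jobs once $\max|B_X|$, which depends only on the nodes, is within the tolerance.
\end{itemize}
The nodes (\ref{nodes}) are almost surely distinct. A worker needs to know neither $N$ nor the tolerance.

\begin{theorem}
\label{main}
Let $N,M\ge1$ and $L=\log(2+M/N)$.
\begin{enumerate}
\item[(a)] For the design (\ref{nodes}), every pattern with $|\bm|\le M$ and every $z\ge0$,
\[
\Pr\bigl(R(\bm)>C\sqrt N\,(L+z)\bigr)\le e^{-z}.
\]
In particular $\E R(\bm)\le C\sqrt N L$. Moreover, $R(\bm)\le CNL$ for every choice of shifts that gives distinct nodes.
\item[(b)] Let $M\ge N$. Every random design has a pattern with $|\bm|\le M$ and $\E R(\bm)\ge c\sqrt N L$. Every deterministic design has a pattern with $|\bm|\le M$ and $R(\bm)\ge cNL$.
\end{enumerate}
\end{theorem}

The scheme therefore improves on both obvious alternatives.
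\begin{itemize}
\item {\bf Fixed lists}. Every deterministic design, including the interleaving of \cite{LVHL} and any arrangement of Chebyshev or Leja points, has a worst-case waste larger by a factor of order at least $\sqrt N$.
\item {\bf Independent nodes}. Suppose all $\varphi_i$ are independent and uniform, and $|\bm|=M$. Since $\int V(\theta)\cos2\pi\theta\,d\theta=-\sum_ix_i$, we have $\max V\ge\frac12|\sum_ix_i|$. Khintchine's inequality gives $\E R\ge c\sqrt M$. The scheme replaces the factor $\sqrt{M/N}$ in this bound by $\log(2+M/N)$.
\end{itemize}

\section{Execution analysis}
\label{execution}
For an arc $I\subset\T$, let $h_I$ be $1$ on its first half, $-1$ on its second half and $0$ elsewhere. We use two inequalities of Bernstein. A polynomial $Q$ of degree at most $M$ satisfies $\max|Q'|\le M\max|Q|$ on the unit circle. A sum of independent centred variables, each bounded by $A$ and with total variance at most $v$, exceeds $C(\sqrt{vz}+Az)$ in modulus with probability at most $2e^{-z}$ \cite{BLM}.

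\subsection{Waste of the scheme}
Put $w_m(\theta)=\sum_{i<m}\ell(\theta-c_i)$. The potential of the returned nodes is $V(\theta)=W(\theta)+W(-\theta)$, where
\[
W(\theta)=\sum_{j=1}^Nw_{m_j}(\theta-\xi_j).
\]
By Lemma~\ref{reduction} it suffices to bound $\max W$.

Write $m=\sum_{p\in P}2^p$ in binary. The indices $0,\dots,m-1$ split into dyadic intervals of lengths $2^p$, $p\in P$, in decreasing order of length. The points $c_i$ from the interval of length $2^p$ form a \emph{block} $\Gamma_p=\beta_p+2^{-p}\Z\subset\T$. The intervals of length at most $2^p$ all lie in one dyadic interval of length $2^{p+1}$. Consequently:
\begin{equation}
\label{separation}
\text{the blocks with index $\le p$ are disjoint and lie in one translate of $2^{-p-1}\Z$.}
\end{equation}
The product formula for the sine gives
\begin{equation}
\label{blocks}
w_m(\theta)=\sum_{p\in P}\ell\bigl(2^p(\theta-\beta_p)\bigr)\le|P|\log2\le\log(1+m).
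\end{equation}
By concavity, $\sum_j\log(1+m_j)\le NL$. This proves the last assertion of Theorem~\ref{main}(a). To gain the factor $\sqrt N$ we examine one scale at a time.

\begin{lemma}
\label{haar}
For an integer $b\ge0$ let
\[
S_b(\theta)=\sum_{p\in P,\ p\le b}\frac1{1+2^b\dist(\theta,\Gamma_p)} .
\]
Then $S_b\le C$ and $\|S_b\|_2^2\le Cm2^{-b}$. For every arc $I$ of length $2^{-b}$ and every $\theta\in I$,
\[
2^b\Bigl|\int w_mh_I\Bigr|\le CS_b(\theta).
\]
\end{lemma}
\begin{proof}
If an arc $I'$ of length $\delta\le1$ contains $\theta'$, then
\begin{equation}
\label{onelog}
\frac1\delta\Bigl|\int\ell\,h_{I'}\Bigr|\le\frac C{1+|\theta'|/\delta}.
\end{equation}
For $|\theta'|\ge2\delta$ this follows from $|\ell'(\theta)|\le1/|\theta|$. Otherwise it follows because the mean of $|\ell-\log\delta|$ over $I'$ is bounded.

A term of (\ref{blocks}) with $p>b$ is orthogonal to $h_I$, since each half of $I$ contains a whole number of its periods. For $p\le b$, change variables and apply (\ref{onelog}) with $\delta=2^{p-b}$. This gives the last claim.

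The $p$th term of $S_b$ has squared $L^2$ norm at most $2^{p+1-b}$. The triangle inequality and $2^p\le m$ give the bound on $\|S_b\|_2$.

Finally, fix $\theta$ and an integer $0\le r\le b$. By (\ref{separation}), at most one block of index $\le b-r$ comes closer to $\theta$ than $2^{r-b-2}$. Hence at most $r+1$ terms of $S_b$ have $2^b\dist(\theta,\Gamma_p)<2^{r-2}$. For $k\ge2$, the $k$th largest term is therefore at most $2^{4-k}$. Summing over $k$ gives $S_b\le C$. \qed
\end{proof}

\begin{lemma}
\label{moments}
There is $\lambda_0>0$ such that, for all $m\ge0$ and $|\lambda|\le\lambda_0$,
\[
\int e^{\lambda w_m}\le\exp\bigl(C\lambda^2\log(1+m)\bigr).
\]
\end{lemma}
\begin{proof}
Assume $m\ge1$. Expand $w_m=\sum_{b\ge0}d_b$ into dyadic martingale differences, so that $d_b=2^b(\int w_mh_I)h_I$ on each dyadic arc $I$ of length $2^{-b}$. Lemma~\ref{haar} gives $|d_b|\le C$ and $\|d_b\|_2^2\le Cm2^{-b}$.

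Let $n=\lceil\log_2(1+m)\rceil$. Integrating out one level at a time, we get
\[
\int\exp\Bigl(2\lambda\sum_{b<n}d_b\Bigr)\le\cosh(C\lambda)^n\le e^{C\lambda^2n}.
\]
For $b\ge n$ and $k\ge2$ we have $\|d_b\|_k\le C2^{-(b-n)/k}$. So $Y=\sum_{b\ge n}d_b$ satisfies $\|Y\|_k\le Ck$. Since $Y$ has mean zero, for small $|\lambda|$,
\[
\int e^{2\lambda Y}\le1+\sum_{k\ge2}\frac{(Ck|\lambda|)^k}{k!}\le e^{C\lambda^2}.
\]
The Cauchy--Schwarz inequality combines the two estimates. \qed
\end{proof}

\paragraph{Proof of Theorem~\ref{main}(a).}
Let $W_b$ be the function obtained by averaging $W$ over each dyadic arc of length $2^{-b}$. Put
\[
b_0=\lceil\log_2(2+M/N)\rceil,\qquad b_1=b_0+\lceil\log_2N\rceil+4 .
\]
Then $M/N\le2^{b_0}\le2e^L$ and $2^{b_1}\ge16M$.

\emph{Fine scales.} We have $e^{W(\theta)}=|Q(e^{2\pi i\theta})|$ for a polynomial $Q$ of degree at most $M$. By Bernstein's inequality, $W\ge\max W-\log2$ within distance $1/(4\pi M)$ of a maximum point. Hence $\max W\le\max W_{b_1}+\log2$.

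\emph{Coarse scales.} Each of the $2^{b_0}$ values of $W_{b_0}$ is a sum of $N$ independent averages of the functions $w_{m_j}(\cdot-\xi_j)$. By Jensen's inequality and Lemma~\ref{moments}, its exponential moment at $\lambda=\lambda_0/\sqrt N$ is at most $e^{C\lambda^2NL}\le e^{CL}$. Markov's inequality and a union bound give
\[
\max W_{b_0}\le C\sqrt N(L+z)
\]
except with probability $e^{-z}/2$.

\emph{Intermediate scales.} Let $b=b_0+k<b_1$ with $k\ge0$. On a dyadic arc $I$ of length $2^{-b}$,
\[
|W_{b+1}-W_b|=\Bigl|\sum_j2^b\int w_{m_j}(\theta-\xi_j)h_I(\theta)\,d\theta\Bigr|.
\]
The summands are independent and centred. By Lemma~\ref{haar} they are bounded by $C$, and their total variance is at most $CM2^{-b}\le CN2^{-k}$. Apply Bernstein's tail bound with $z_k=z+L+2k+4$. The probability that it fails for some $k$ and some $I$ is at most $\sum_k2e^L2^k\cdot2e^{-z_k}\le e^{-z}/2$. Outside this event,
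\[
\max|W_{b_1}-W_{b_0}|\le C\sum_{0\le k<b_1-b_0}\bigl(\sqrt{N2^{-k}z_k}+z_k\bigr)\le C\sqrt N(L+z).
\]
Here we used $L\ge\log2$ and $(1+\log N)^2\le C\sqrt N$. Adding the three estimates gives
\begin{equation}
\label{maxW}
\Pr\bigl(\max W>C\sqrt N(L+z)\bigr)\le e^{-z},
\end{equation}
and Lemma~\ref{reduction} completes the proof. \qed

\subsection{Unavoidable waste}
We now consider arbitrary lists. The kernel $\ell$ is not local, so the contributions of different nodes to a Haar coefficient may cancel. The next lemma controls this cancellation, however the nodes cluster.

For $y\in\T$, let $\mathcal D_b(y)$ be the partition of $\T$ into arcs by the points $y+2^{-b}\Z$. For a finite positive measure $\nu$ put
\[
A_b(\nu)=\int\sum_{I\in\mathcal D_b(y)}\Bigl|\int(\ell*\nu)h_I\Bigr|\,dy .
\]

\begin{lemma}
\label{atoms}
If $\nu$ is a positive combination of at most $2^{b-1}$ point masses, then for all integers $d\ge1$,
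\[
A_b(\nu)\ge c\,2^{-b}\nu(\T),\qquad A_{b+d}(\nu)\le C(1+d)2^{-d}A_b(\nu).
\]
\end{lemma}
\begin{proof}
Let $H$ be the conjugate function operator, with multiplier $-i\sgn k$. Let $\Delta_b$ be the triangular probability density on $[-2^{-b-1},2^{-b-1}]$. Its derivative is $2^{2b+2}$ times the Haar function of that arc. Also $(\ell*\mu)'=\pi H\mu$. Averaging over the position of the arc therefore gives, for every $b$,
\begin{equation}
\label{hilbert}
A_b(\nu)=\tfrac\pi4\,2^{-b}\,\|H(\nu*\Delta_b)\|_1 .
\end{equation}
The function $\mu=\nu*\Delta_b$ vanishes on a set of measure at least $1/2$. On that set $H(H\mu)=\nu(\T)-\mu=\nu(\T)$. Kolmogorov's inequality \cite{Zygmund} states that $|Hg|\ge\lambda$ on a set of measure at most $C\|g\|_1/\lambda$. Taking $g=H\mu$ and $\lambda=\nu(\T)$ gives
\begin{equation}
\label{kolmogorov}
\|H(\nu*\Delta_b)\|_1\ge c\,\nu(\T),
\end{equation}
which is the first claim.

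For any $r\ge0$, the function $\Delta_{r+1}-\Delta_r$ has mean zero, is bounded by $C2^r$, and is supported in $|\theta|\le2^{-r-1}$. Its conjugate has $L^2$ norm at most $C2^{r/2}$, and is bounded by $C2^{-r}/|\theta|^2$ for $|\theta|>2^{-r}$. Hence $\|H(\Delta_{r+1}-\Delta_r)\|_1\le C$. Telescoping gives
\[
\|H(\nu*\Delta_{b+d})\|_1\le\|H(\nu*\Delta_b)\|_1+Cd\,\nu(\T).
\]
The second claim follows from (\ref{hilbert}) and (\ref{kolmogorov}). \qed
\end{proof}

Let $q$ be a large absolute integer, fixed in the proof of Lemma~\ref{riesz}. Put $n_k=1+q(k-1)$ and $b_k=n_k+2$, now for $k\ge1$. Let $K$ be the largest index with $2^{n_K}\le1+M/N$. Since $M\ge N$, we have $K\ge1$ and $K\ge cL$.

Fix one list $x_i=\cos2\pi\varphi_i$, $i\ge1$. Let $u(t,\theta)$ be the potential of its first $t$ nodes, for $0\le t<2^{n_K}$. For a dyadic interval $J$ of $2^{n_k}$ values of $t$, let $g_J$ be $-1$ on its first half and $1$ on its second half. Then
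\begin{equation}
\label{window}
2^{-n_k}\sum_{t\in J}g_J(t)u(t,\cdot)=\ell*\nu_J,\qquad
\nu_J=\sum_i\tau_i(\delta_{\varphi_i}+\delta_{-\varphi_i}),
\end{equation}
where $\tau_i=2^{-n_k}\sum_{t\in J,\,t\ge i}g_J(t)$. These weights are nonnegative and vanish for $i\notin J$. Their sum is $2^{-n_k}\sum_{t\in J}t\,g_J(t)=2^{n_k-2}$. So $\nu_J$ has mass $2^{n_k-1}$ and at most $2^{b_k-1}$ atoms, and Lemma~\ref{atoms} applies at level $b_k$.

Given $y$, define $r_k(t,\theta)$ on each rectangle $J\times I$, with $J$ as above and $I\in\mathcal D_{b_k}(y)$, by
\[
r_k(t,\theta)=\pm g_J(t)h_I(\theta).
\]
The sign is that of $\int(\ell*\nu_J)h_I$, and is $+$ if this integral vanishes. We need two properties.
\begin{itemize}
\item[(i)] For fixed $t$ and $y$, the function $r_k$ equals $h_I$ or $-h_I$ on each $I\in\mathcal D_{b_k}(y)$.
\item[(ii)] For fixed $\theta$ and $y$, and uniform $t$, the variables $r_1,\dots,r_K$ are independent fair signs. Indeed, $r_k$ is the sign given by the binary digit of $t$ of weight $2^{n_k-1}$, times a sign that depends only on higher digits.
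\end{itemize}

\begin{lemma}
\label{riesz}
Let $t$, $\theta$ and $y$ be independent and uniform. For every list and every $0<\gamma\le1$,
\[
\E\Bigl[u\prod_{k=1}^K(1+\gamma r_k)\Bigr]\ge c\gamma K .
\]
\end{lemma}
\begin{proof}
Expand the product. The constant term contributes $\E u=0$. By the choice of signs, $\alpha_k=\E[ur_k]$ is the average of $A_{b_k}(\nu_J)$ over the intervals $J$ of length $2^{n_k}$. Lemma~\ref{atoms} gives $\alpha_k\ge c$.

Consider a product of several $r_l$, with smallest index $k$ and largest index $k+d$. Take $J$ of length $2^{n_k}$ and $I\in\mathcal D_{b_{k+d}}(y)$. On $J\times I$, only $r_k$ varies with $t$, and only $r_{k+d}$ varies with $\theta$. So the product equals $\pm g_Jh_I$ there. By (\ref{window}), its correlation with $u$ is at most, in modulus, the average of $A_{b_k+qd}(\nu_J)$ over $J$. By Lemma~\ref{atoms} this is at most $C(1+qd)2^{-qd}\alpha_k$.

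There are $2^{d-1}$ such products, each with coefficient at most $\gamma$. The expectation in the statement is therefore at least
\[
\gamma\sum_k\alpha_k\Bigl(1-C\sum_{d\ge1}2^{d-1}(1+qd)2^{-qd}\Bigr).
\]
Choose $q$ so large that the bracket is at least $1/2$. \qed
\end{proof}

\paragraph{Proof of Theorem~\ref{main}(b).}
Fix the lists, and write $u_j$ and $r_{j,k}$ for the functions attached to job $j$. All patterns used below have $m_j<2^{n_K}$, so $|\bm|\le M$.

\emph{Deterministic designs.} By (ii), the nonnegative function $\prod_k(1+r_{j,k})$ has mean $1$ over $t$, for fixed $\theta$ and $y$. Lemma~\ref{riesz} with $\gamma=1$ gives
\[
\int\max_tu_j(t,\theta)\,d\theta\ge cK .
\]
Hence some $\theta$ satisfies $\sum_j\max_tu_j(t,\theta)\ge cNK$. Let each $m_j$ be a maximizing $t$. Then $\max V\ge cNK$, and Lemma~\ref{reduction} applies.

\emph{Random designs.} We may assume that $N$ is odd, by leaving one job idle if necessary. Draw $m_1,\dots,m_N$ independently and uniformly from $\{0,\dots,2^{n_K}-1\}$, and use one uniform $y$ for all jobs. Take a majority vote at each level:
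\[
F_k(\theta)=\sgn\sum_jr_{j,k}(m_j,\theta),\qquad \Psi=\prod_{k=1}^K(1+F_k).
\]
By (i), $F_k$ equals $h_I$ or $-h_I$ on each $I\in\mathcal D_{b_k}(y)$. Integrating out the finest level first shows that $\int\Psi=1$. Also $\Psi\ge0$. Therefore, for every pattern,
\begin{equation}
\label{test}
\max V\ge\int V\Psi=\sum_j\int u_j(m_j,\theta)\Psi(\theta)\,d\theta .
\end{equation}
Condition on $\theta$, $y$ and $m_j$. By (ii), the votes of the other jobs are independent fair signs, across both jobs and levels. So $F_1,\dots,F_K$ are conditionally independent, and $F_k$ has conditional mean $\gamma r_{j,k}$. Here $\gamma$ is the probability that the other jobs tie:
\[
\gamma=2^{-(N-1)}\binom{N-1}{(N-1)/2}\ge\frac c{\sqrt N}.
\]
The conditional mean of $\Psi$ is thus $\prod_k(1+\gamma r_{j,k})$. Taking expectations in (\ref{test}) and applying Lemma~\ref{riesz} to each job gives
\[
\E\max V\ge cN\gamma K\ge c\sqrt N L .
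\]
This holds for all fixed lists, and the distribution of $\bm$ does not depend on them. Averaging over a random design and exchanging the two expectations yields a fixed pattern with $\E R(\bm)\ge c\sqrt NL$. \qed

\medskip
The Grid in this proof is not contrived: its jobs progress independently, with a common distribution that the designer may know. By the remark after Lemma~\ref{recovery}, the bound also covers jobs that adapt their nodes to their own results.

\subsection{Whole jobs and inexact values}
In \cite{LVHL} a job transfers its output only at the end. If unfinished work is not counted, the logarithm disappears.

\begin{theorem}
\label{whole}
Suppose that each of $N$ jobs has $m$ nodes and returns all its values or none. Uniformly in $m\ge1$, the optimal worst-case waste is $\Theta(N)$ for deterministic designs, and $\Theta(\sqrt N)$ in expectation for random designs.
\end{theorem}
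\begin{proof}
Give job $j$ the nodes $\cos2\pi(\xi_j+i/m)$, $0\le i<m$. Then $W(\theta)=\sum_j\ell(m\theta-m\xi_j)$, summed over the jobs that return. This is at most $N\log2$. The $m\xi_j$ are independent and uniform, so (\ref{maxW}) with $M=N$ gives $\E\max W\le C\sqrt N$.

Conversely, the potential of any job is $v_j=\ell*\nu_j$, where $\nu_j$ has mass $2m$ and at most $2m$ atoms. Lemma~\ref{atoms} with $4m\le2^b<8m$ gives $\|v_j\|_1\ge A_b(\nu_j)\ge c$. As $v_j$ has mean zero, some $\theta$ satisfies $\sum_j\max(v_j(\theta),0)\ge cN$. Keeping the jobs with $v_j(\theta)>0$ proves the deterministic bound.

For random designs, keep each job independently with probability $1/2$. For fixed lists, symmetrization and Khintchine's inequality give
\[
\E|V(\theta)|\ge c\Bigl(\sum_jv_j(\theta)^2\Bigr)^{1/2}\ge\frac c{\sqrt N}\sum_j|v_j(\theta)| .
\]
Integrate over $\theta$, use $\max V\ge\frac12\|V\|_1$, and average over the design. \qed
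\end{proof}

A numerical code returns values with some error $\delta$. The error of (\ref{decoder}) is then at most $e(X)+\delta\Lambda$, where $\Lambda=\max_x\sum_i|L_i(x)|$. The master can compute $\Lambda$ from the nodes, and it obeys the following bound.

\begin{proposition}
\label{noise}
For the design (\ref{nodes}), a pattern with $|\bm|=M\ge1$ and $z\ge0$, we have $\log\Lambda\le C\sqrt N(\log2M+z)$ with probability at least $1-e^{-z}$.
\end{proposition}
\begin{proof}
Take a returned node $x_{j,i}$, with angle $\varphi=\xi_j+c_i$. Let $V^*$ be the potential of the other $M-1$ nodes. By (\ref{green}) and (\ref{UV}), the function of (\ref{decoder}) attached to this node is bounded in modulus by $\exp(C\max V^*-V^*(\varphi))$.

A polynomial $Q$ of degree $M$ satisfies Markov's inequality $\max|Q'|\le M^2\max|Q|$ on $[-1,1]$. With the mean value theorem, it gives $\max V^*\le\max V+2\log M$. The term $\max V$ is controlled by (\ref{maxW}).

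To bound $V^*(\varphi)$ from below, we first note that $\sum_{l<m_j,\,l\ne i}\ell(c_i-c_l)\ge0$. Indeed, if $2^n\ge m_j$, the sum over all $l<2^n$ with $l\ne i$ equals $n\log2$. The indices $m_j\le l<2^n$ form at most $n$ dyadic intervals, each contributing at most $\log2$. Using also $\ell(2\varphi)\le\log2$, we obtain
\[
V^*(\varphi)\ge\sum_{j'\ne j}w_{m_{j'}}(\varphi-\xi_{j'})+\sum_{j'}w_{m_{j'}}(-\varphi-\xi_{j'})-\log2 .
\]
Within each sum the arguments are independent and uniform; the term $j'=j$ of the second sum has argument $-2\xi_j-c_i$. Apply Lemma~\ref{moments} with $\lambda=-\lambda_0/\sqrt N$. Each sum is at least $-C\sqrt N(L+\log4M+z)$, except with probability $e^{-z}/(4M)$. A union bound over the $2M$ sums, together with (\ref{maxW}) at $z+\log2$, completes the proof. \qed
\end{proof}

\section{Scientific results}
\label{results}
The quantity that matters to the user is the waiting time. Consider any history of the Grid, independent of the shifts and of the values computed. Let $T(M)$ be the time at which the $M$th value reaches the master, from whichever job.

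\begin{corollary}
\label{time}
Let $0<\varepsilon<1$, $z\ge0$ and $M_\varepsilon=\lceil\log_\rho(1/\varepsilon)\rceil$. No method that receives values at these times can guarantee error $\varepsilon$ on $\mathcal A_\rho$ before $T(M_\varepsilon)$, even with feedback and knowledge of the history. With probability at least $1-e^{-z}$, the scheme (\ref{nodes}) certifies error $\varepsilon$ by the time $T(M_\varepsilon+D)$, where
\[
D=\bigl\lceil C\sqrt N\bigl(\log(2+M_\varepsilon/N)+z\bigr)\bigr\rceil .
\]
\end{corollary}
\begin{proof}
The first claim is $R\ge0$, which holds for adaptive nodes too. For the second, the first $M=M_\varepsilon+D$ arrivals form a pattern fixed by the history. We have
\[
\log(2+M/N)\le\log(2+M_\varepsilon/N)+\log(1+D/\sqrt N).
\]
If the constant in $D$ is large enough, Theorem~\ref{main}(a) gives $R\le D$ with the stated probability. By (\ref{waste}), the error is then at most $\rho^{-M_\varepsilon}\le\varepsilon$. \qed
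\end{proof}
Thus pilot jobs, or any other use of the same stream of evaluations, can save at most the time of $D$ arrivals. If all $N$ jobs are running at one speed, this is $O(1+N^{-1/2}(\log(2+M_\varepsilon/N)+z))$ evaluation times.

For Bhabha scattering there are two cases.
\begin{itemize}
\item {\bf Tree level}. Take massless electrons, a fixed $Z$ width, and fixed angular cuts that exclude the forward direction. Both configurations of \cite{LVHL} have such cuts. With $t=-s(1-\cos\vartheta)/2$, the quantity $s\,d\sigma/d\cos\vartheta$ is a polynomial in $s/(t-m_Z^2)$ and the two factors $s/(s-m_Z^2\pm im_Z\Gamma_Z)$. Its coefficients depend only on $\vartheta$, and each of the last two factors occurs at most to the first power. Hence
\[
f=s\,\sigma(s)\,\frac{(s-m_Z^2)^2+m_Z^2\Gamma_Z^2}{(s+m_Z^2)^2}
\]
is analytic for $\mathrm{Re}\,s>0$. The range from 10 to 1000 GeV corresponds to $s=10^4\cdot100^x\ \mathrm{GeV}^2$ with $x\in[-1,1]$. So $f$ is analytic for $|\mathrm{Im}\,x|<\pi/(2\log100)=0.341\ldots$, a strip that contains the closure of $D_{1.39}$. After division by its maximum on that ellipse, $f$ belongs to $\mathcal A_{1.39}$. For $\varepsilon=10^{-8}$ the leading term in Corollary~\ref{time} is $M_\varepsilon=56$.
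\item {\bf Loop corrections}. Particle thresholds place singularities on the real axis. The range must be split, and the theorems apply to each subinterval around which the cross section is bounded and analytic. We have not derived such bounds for the electroweak one-loop expression, so there they remain a hypothesis.
\end{itemize}
That analytic functions need few nodes is classical. What Theorem~\ref{main} adds is that this economy survives when the Grid decides which nodes are computed.

\section{Conclusions and outlook}
\label{conclusions}
An unattended master-worker scan can be given an accuracy guarantee for every pattern of delays and failures. With one random shift per job, it loses $O(\sqrt N\log(2+M/N))$ of its $M$ values against a designer with full knowledge. This order is the best possible for lists fixed at submission, and deterministic lists are worse by a factor of order $\sqrt N$. When only whole jobs are returned, the exact orders are $\sqrt N$ and $N$.

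The scheme has not been run on a Grid, and the constants have not been optimized, so we make no claim about measured times. The random bound requires the progress of the jobs to be independent of their shifts. If the cost of an evaluation depends on the energy, only the bound $O(N\log(2+M/N))$ is assured. Proposition~\ref{noise} asks for $O(\sqrt N\log2M)$ guard digits. Natural next questions are how far oversampling reduces this requirement, what the sharp constants are, and how the results extend to joint scans in energy and angle.

\end{document}
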